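# Tight Bounds for Parallel Integer Merging

Claude

*Autonomous unpublished manuscript*

## Abstract

In the **integer merging** problem, we are given two sorted arrays of $n$ keys from $\{0,\dots,s-1\}$ and must find the rank of every key in their union. Comparison-based merging with $n$ processors takes $\Theta(\log\log n)$ time. For integer keys, Berkman and Vishkin achieved $O(\log\log\log s)$ time more than thirty years ago.

We show that on a concurrent-read concurrent-write PRAM, for every $s\ge n\log n$, the complexity of the problem is
$$\Theta\big(\min\{\log\log n,\ \log\log^* s\}\big).$$
In particular, it is $\Theta(\log\log^* n)$ for keys from a range of size $n^c$, for any constant $c>1$. The algorithm is deterministic and does linear work. The lower bound holds for randomized algorithms with unlimited memory and local computation.

The algorithm splits the arrays at values that each array can compute without looking at the other. The lower bound combines a direct-sum argument for PRAMs with a Ramsey theorem for averages of products of low-arity functions.

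## 1 Introduction

The **integer merging** problem is defined as follows. The input consists of arrays $A=(a_1\le\dots\le a_n)$ and $B=(b_1\le\dots\le b_n)$ with entries in $\{0,\dots,s-1\}$. The output is the position of each entry in the merged order. We ask how fast a parallel random access machine (PRAM) with $n$ processors can solve this problem.

For keys that can only be compared, the answer is classical. Valiant [Val75] merges in $O(\log\log n)$ rounds, and this time is attainable on a PRAM with linear work [Kru83, BH85]. Borodin and Hopcroft [BH85] proved a matching lower bound, which Geréb-Graus and Krizanc [GK92] extended to randomized comparison algorithms.

Integer keys can be used as addresses, and this helps. Berkman and Vishkin [BV93a] merge in $O(\log\log\log s)$ time with linear work and $O(ns^\varepsilon)$ memory. They also achieve inverse-Ackermann time when $s=n$. The triply logarithmic bound holds for minimum, prefix minima and all nearest smaller values as well, and for those problems it is optimal as a function of $s$ [BMR98].

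For merging, the question has remained unresolved. To our knowledge, the $O(\log\log\log s)$ bound has not been improved, even with concurrent writes. In the other direction, Ramsey theory transfers the comparison lower bound to deterministic PRAMs [MW87, BCDM97], but only when $s$ is enormous in terms of $n$. We know of no superconstant lower bound for concurrent-write machines when $s=\mathrm{poly}(n)$.

**Our result.** We give a faster algorithm and a matching lower bound.

> **Theorem 1** (informal version of Theorem 2)**.** For $s\ge n\log n$, integer merging on a CRCW PRAM with $n$ processors takes $\Theta(\min\{\log\log n,\log\log^* s\})$ time, with or without randomization.

The upper bound uses the COMMON write rule and the lower bound allows the stronger PRIORITY rule, so the theorem holds for both. The algorithm of [BV93a] needs no concurrent writes. Our lower bound applies to that weaker model too, but we do not determine the complexity there.

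**Our techniques.** For the algorithm, we associate with a short list of keys a number in its span, which we call its *anchor*. If two sets of keys alternate $2^{\Theta(\log^* s)}$ times, they contain short lists with the same anchor. The arrays discover their common anchors through shared memory and are cut at these values. We do this at all sampling rates at once. Each remaining piece then alternates so rarely that it can be merged in constant time.

The recursion that defines anchors is the one behind the stepping-up lemma [EHR65] and deterministic coin tossing [CV86]. Bun, Nissim, Stemmer and Vadhan [BNSV15] use a similar recursion to find an interior point privately.

For the lower bound, we put many small, independent hard instances in disjoint key ranges. Each has a universe that is huge compared with its own size, yet the total universe is nearly linear in $n$. Assadi, Farach-Colton and Kuszmaul [AFK23] use this arrangement to prove a space lower bound for monotone hashing. On a PRAM there is an additional difficulty, since processors can move between instances. We use random restrictions, in the tradition of Beame and Håstad [BH89], to show that a typical instance affects little more than its share of the processors.

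This leaves a *randomized* algorithm for one instance of size $m$, because the other instances act as random bits. After $T$ steps, each address that it computes depends on only $k=2^{O(T)}$ keys. The probability of an execution, however, depends on all $2m$ keys. Applying Ramsey's theorem to that probability would cost a tower of height $\Theta(m)$, which is too much for a tight bound. We show that height $O(k^2)$ suffices if each key is drawn from a suitable distribution. The proof alternates Ramsey's theorem with averaging, and it lowers the arity by a Cauchy–Schwarz step of the kind used in multiparty communication complexity [BNS92].

## 2 Preliminaries

**Notation.** We write $[t]=\{1,\dots,t\}$. Logarithms are binary, and inside asymptotic bounds they are taken to be at least $1$. Let $\mathrm{tow}(0)=1$ and $\mathrm{tow}(h+1)=2^{\mathrm{tow}(h)}$. Then $\log^* x$ is the least $h$ with $\mathrm{tow}(h)\ge x$.

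### 2.1 Problem Definition and Model of Computation

The merged order breaks ties in favor of $A$, and then by index. A *run* is a maximal stretch of this order that comes from one array.

In a PRAM step, every processor reads one cell, computes, and may write one cell. Under the COMMON rule, simultaneous writers to a cell must write the same value. Under the PRIORITY rule, the writer with the smallest name succeeds. Inputs and outputs occupy fixed cells, one number per cell.

For the upper bound, words have $O(\log s)$ bits. The instructions are the usual arithmetic, shift and Boolean operations, together with most significant bit. When $s>2^n$, we also assume one precomputed word that depends only on $n$ and $s$.

For the lower bound, memory, word size and local computation are unlimited. The *state* of a processor is its name together with everything it has read, and its actions are arbitrary functions of its state. A randomized algorithm is a distribution over deterministic algorithms with the same number of steps. It must be correct with probability at least $2/3$ on every input.

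### 2.2 Standard Tools

A value can be located in a sorted array of length $\ell$ in $O(1)$ time with $\lceil\sqrt\ell\rceil$ processors, by two rounds of multiway search. We also use the following results.

**Proposition 2.1** ([Kru83])**.** *Two sorted arrays of length at most $\ell$ can be merged in $O(\log\log\ell)$ time with $O(\ell/\log\log\ell)$ processors, without concurrent writes.*

**Proposition 2.2** ([BV93b, Rag93])**.** *Given an array of $n$ bits, a COMMON PRAM with $n$ processors can find the nearest $1$ on each side of every position in $O(\alpha(n))$ time, where $\alpha$ is the inverse Ackermann function.*

**Proposition 2.3** ([ER52])**.** *For all $r,t,c$ there is an $N\ge t$ with $\log^*N\le\log^*(t+c)+O(r+1)$ such that every $c$-coloring of the $r$-subsets of $[N]$ is constant on the $r$-subsets of some $t$-set.*

Consider an ordered list of conjunctions of Boolean literals. Its *canonical decision tree* repeatedly takes the first conjunction that is not yet falsified and queries all its unset variables. It stops when that conjunction is satisfied or none remains. Thus it identifies the first satisfied conjunction.

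**Proposition 2.4** (Håstad's switching lemma, in the form of [Tha22, Lemma 1])**.** *Suppose each conjunction has at most $w$ literals. Independently leave each variable unset with probability $\rho<1/9$, and otherwise give it a uniformly random value. The canonical tree of the restricted list has height at least $j$ with probability at most $(9\rho w)^j$.*

## 3 An Upper Bound for Merging via Anchors

The precise form of our result is as follows.

**Theorem 2.** *Let $s\ge n$.*

1. *For every fixed $\varepsilon>0$, a deterministic COMMON PRAM can merge in time $O(\min\{\log\log n,\log\log^*s\})$, with $O(n)$ work and $O(ns^\varepsilon)$ memory.*
2. *Every randomized PRIORITY PRAM with $n$ processors needs $\Omega(\min\{\log\log n,\log\log^*(s/n)\})$ steps to merge, even if all keys are distinct.*

If $s\ge n\log n$, then $\log^*(s/n)\ge\log^*s-O(1)$, and Theorem 1 follows. This section proves part 1. Sections 4 and 5 prove part 2.

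### 3.1 Anchors

For distinct nonnegative integers $x,y$, let $\delta(x,y)$ be the highest bit position at which they differ, counting from $0$. For $x<y<z$ we have
$$\delta(x,y)\ne\delta(y,z),\qquad \delta(x,z)=\max\{\delta(x,y),\delta(y,z)\}.\tag{1}$$
Let $\lfloor x\rfloor_e$ denote $x$ with its $e$ lowest bits cleared.

**Definition 3.1.** Let $U=\{u_1<\dots<u_j\}$ with $j\ge2$, and let $d_i=\delta(u_i,u_{i+1})$. If $j=2$, the **anchor** of $U$ is $\lfloor u_2\rfloor_{d_1}$. If $j\ge3$, the anchor is defined only when $d_1,\dots,d_{j-1}$ is strictly monotone and $\{d_1,\dots,d_{j-1}\}$ has an anchor $e$. It then equals
$$\lfloor u_j\rfloor_e\ \text{ if the $d_i$ decrease},\qquad \lfloor u_1\rfloor_e+2^e\ \text{ if the $d_i$ increase}.$$

**Observation 3.2.** *If $U$ has anchor $v$, then $\min U<v\le\max U$.*

*Proof.* This is clear for $j=2$. For $j\ge3$, induction gives $e\le\max_i d_i=\delta(u_1,u_j)$. Hence $u_1<\lfloor u_1\rfloor_e+2^e\le\lfloor u_j\rfloor_e\le u_j$. ∎

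**Lemma 3.3.** *Let $0\le z_1<\dots<z_t<\mathrm{tow}(h)$, where $t=2^{h+2}-2$. Some set of odd-indexed $z_i$ and some set of even-indexed $z_i$, each of size at most $h+1$, have the same anchor.*

*Proof.* We use induction on $h$. For $h=0$ there is no such sequence. Let $h\ge1$, and put $d_i=\delta(z_i,z_{i+1})<\mathrm{tow}(h-1)$.

If $d_{i-1}<d_i>d_{i+1}$ for some $i$, then $\{z_{i-1},z_{i+1}\}$ and $\{z_i,z_{i+2}\}$ both have anchor $\lfloor z_{i+1}\rfloor_{d_i}$.

Otherwise, by (1), the $d_i$ first strictly decrease and then strictly increase. One of the two parts has at least $t/2=q+1$ terms, where $q=2^{h+1}-2$. So there are consecutive elements $y_1<\dots<y_{q+2}$ of the sequence for which $c_i=\delta(y_i,y_{i+1})$ is strictly monotone.

Suppose the $c_i$ decrease. Apply the induction hypothesis to $c_q<\dots<c_1$. It gives a set of odd indices and a set of even indices, each of size at most $h$, whose $c$-values have a common anchor $e$. For either index set $I$, let
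$$U=\{y_i:i\in I\}\cup\{y_{\max I+2}\}.$$
All indices in $U$ have the parity of $I$. By (1), the consecutive $\delta$-values of $U$ are $(c_i)_{i\in I}$. By Observation 3.2, $e>c_{\max I}$, so $y_{\max I},\dots,y_{q+2}$ agree in bit $e$ and above. The anchor of $U$ is therefore $\lfloor y_{q+2}\rfloor_e$ for both choices of $I$.

If the $c_i$ increase, apply the hypothesis to $c_2<\dots<c_{q+1}$, and take $U=\{y_{\min I-1}\}\cup\{y_{i+1}:i\in I\}$. Its consecutive $\delta$-values are again $(c_i)_{i\in I}$. Now $e>c_{\min I}$, so both anchors equal $\lfloor y_1\rfloor_e+2^e$. ∎

For the rest of the section, let $h=\log^*s$. The anchor of at most $h+1$ keys can be computed in $O(\log h)$ time with $h+1$ processors. Appendix A gives the implementation.

### 3.2 Merging with Extra Processors

**Lemma 3.4.** *A COMMON PRAM can merge in $O(\log h)$ time with $n2^{O(h^2)}$ processors and $s+n2^{O(h^2)}$ memory.*

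Set $L=2^{h+4}$ and $K=2L^{40}$. For $0\le r\le\log n$, let $A_r$ consist of the entries of $A$ whose index is divisible by $2^r$. A *candidate* of $A$ at level $r$ is a set of between $2$ and $h+1$ entries with distinct values that lie among at most $K$ consecutive entries of $A_r$. Define $B_r$ and the candidates of $B$ in the same way.

> **The algorithm of Lemma 3.4.**
>
> 1. Every candidate of $A$ that has an anchor $v$ computes $i=|\{t:a_t<v\}|$ and writes $i$ in cell $v$ of a table.
> 2. Every candidate of $B$ that has an anchor $v$ computes $j=|\{t:b_t<v\}|$ and reads cell $v$. If it finds an $i$ with $a_i<v\le a_{i+1}$, it records the *cut* $(i,j)$ at position $i+j$ of an array.
> 3. Add the cuts $(0,0)$ and $(n,n)$. Every position finds its nearest cuts by Proposition 2.2. This divides the merged order into *segments*.
> 4. Merge each segment separately.

A cut $(i,j)$ says that the first $i+j$ entries of the merged order include exactly $i$ entries of $A$. Hence simultaneous writers agree in both steps 1 and 2.

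There are at most $(n/2^r)K^h$ candidates at level $r$ in each array. By Observation 3.2, each searches a range of at most $K2^r$ entries. Steps 1 and 2 therefore take $O(\log h)$ time with
$$O\Big(\sum_r \frac{n}{2^r}K^h\big(h+\sqrt{K2^r}\big)\Big)=n2^{O(h^2)}$$
processors. Step 3 takes $O(\alpha(n))=O(\log h)$ time. The next two claims deal with step 4.

**Claim 3.5.** *A segment with $\ell$ entries has at most $L\ell^{1/20}$ runs.*

*Proof.* Consider an interval of the segment with $a$ entries of $A$ and $b$ entries of $B$, and call $ab$ its *area*. We show that an interval of positive area can be split into fewer than $L$ intervals of area at most $2ab/K=ab/L^{40}$.

Take the least $r\ge0$ with $a\le K2^r$, and let $X$ be the entries of $A_r$ in the interval. Then $1\le|X|\le K$. A subinterval that avoids $X$ has at most $2^r-1\le2a/K$ entries of $A$. Define $Y$ from $B$ in the same way, with its own sampling rate.

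Suppose the merged order of $X\cup Y$ has at least $L$ runs. Choose one entry from each run, and keep every third chosen entry. The kept entries alternate between $X$ and $Y$. They strictly increase, because an entry of $B$ is strictly smaller than any later entry of $A$. There are at least $L/3>2^{h+2}$ of them. By Lemma 3.3, a candidate within $X$ and a candidate within $Y$ share an anchor. By Observation 3.2, the resulting cut lies strictly inside the segment, a contradiction.

So the interval splits into fewer than $L$ subintervals, each avoiding $X$ or $Y$, and these have the claimed area. After $\lfloor\log_{L^{40}}\ell^2\rfloor+1$ rounds of splitting, all areas are zero. There are then at most $L\ell^{1/20}$ intervals, each contained in one run. ∎

**Claim 3.6.** *A segment with $\ell$ entries can be merged in $O(1)$ time with $O(L^{12}\ell)$ processors and memory cells.*

*Proof.* We rank the segment's entries of $A$ among its entries of $B$. The other direction is symmetric.

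Take a power of two $q$ with $\ell^{1/20}\le q\le2\ell^{1/20}$, and view the entries of $A$ as leaves of a $q$-ary tree of depth $20$. Call a node *mixed* if its first and last entries have different ranks in $B$. A mixed node surrounds a run of $B$. By Claim 3.5, each depth has at most $Lq$ mixed nodes.

Starting with the root, we keep the mixed nodes of the current depth in an array of length $Z=(L^2q^2\lceil\log\ell\rceil+2)^2$. We rank the first and last entries of all their children, using $O(Zq\sqrt\ell)$ processors. A child that is not mixed stores the common rank of its entries.

We then move the mixed children into a new array of length $Z$ by modular hashing, as in [FKS84, Rag93]. Identify each by the index of its first entry within the segment. The product of the pairwise differences of these indices has at most $L^2q^2\log\ell$ prime factors. The $j$th prime is at most $(j+1)^2$, so some modulus at most $Z$ keeps the indices distinct. We test every modulus against every pair of children, and take the least good modulus, in $O(1)$ time with $O(Z^3q^2)$ processors.

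Both processor counts are $O(L^{12}\ell)$. Leaves are never mixed, so at the end each entry finds its rank at one of the $21$ nodes on its path from the root. ∎

Assigning $O(L^{12})$ processors and cells to each position of the merged order completes the proof of Lemma 3.4.

### 3.3 Reducing the Work

Choose a power of two $\Lambda=2^{\Theta(h^2)}$ so that Lemma 3.4 uses at most $\Lambda/\log h$ processors and auxiliary cells per entry. If $n\le\Lambda$, we use Proposition 2.1, which takes $O(\log\log n)=O(\log h)$ time.

Otherwise, $\log h=O(\log\log n)$. We sample every $\Lambda$th entry of each array and merge the samples by Lemma 3.4, using $O(n/\log h)$ processors. Each sample now knows its rank in the other array to within $\Lambda$, and it finds the exact rank with $O(\sqrt\Lambda)$ processors.

The samples divide the problem into $O(n/\Lambda)$ pieces with at most $\Lambda$ entries from each array. Proposition 2.1 merges all of them in $O(\log\log\Lambda)=O(\log h)$ time and $O(n)$ work.

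This algorithm uses $O(n+s)$ memory. Appendix B reduces the memory to $O(ns^\varepsilon)$, which proves part 1 of Theorem 2.

## 4 A Lower Bound for Merging via Equality Trees

This section reduces part 2 of Theorem 2 to a statement about decision trees, which we prove in Section 5.

### 4.1 Equality Trees

Let $V$ consist of $m$ *$A$-positions* and $m$ *$B$-positions*. An input $z\in[M]^V$ is *valid* if its entries are distinct and both arrays are increasing.

**Definition 4.1.** A *term* consists of a set $S\subseteq V$, called its *support*, and an arbitrary function of $z_S$. An **$(R,P,k)$-equality tree** works in $R$ rounds. In each round it names at most $P$ terms with supports of size at most $k$, depending on earlier answers. It is then told which of these terms have equal values. At the end it outputs an interleaving of the two arrays.

A tree is defined on all of $[M]^V$, although we judge it only on valid inputs. Constants are terms with empty support. Thus a tree can learn the value of a term that has few possible values by naming those values too.

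**Lemma 4.2.** *Let $R,k\ge1$ and $P\ge m$. Put $Q=\lceil20R2^RPk^2/m\rceil$, and suppose $Q^{2^R}\le m$. There are an $M\ge2m$ with*
$$\log^*M\le\log^*m+O(k^2)$$
*and a distribution $\mu$ on valid inputs in $[M]^V$ under which every $(R,P,k)$-equality tree is correct with probability at most $0.61$.*

### 4.2 Isolating One Instance

Given two executions of a deterministic PRAM, call a processor *affected* if its states in them differ. States record the whole history, so an affected processor stays affected.

**Lemma 4.3.** *Let $m$ be sufficiently large and $1\le T\le\log m$. Consider a deterministic $T$-step PRIORITY PRAM with $p\le2mN$ processors. Suppose the initial content of each cell depends on at most one bit of $y\in\{0,1\}^N$. Then there is an $F=m(\log m)^{O(T)}$, depending only on $m$ and $T$, such that for uniform $y$ and uniform $b\in[N]$, flipping $y_b$ affects more than $F$ processors with probability at most $0.01$.*

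*Proof.* Let $D=\lceil\log m\rceil^2$ and $\rho=1/(288D)$. We reveal bits of $y$ adaptively, and we call the unrevealed bits *live*. After each step we maintain two properties:

- Given the history of the revealing process, the live bits are uniform.
- As a function of the live bits, each state and each cell has a decision tree of height at most $D$.

Both hold initially. In the next step, the state of a processor after its read has a tree of height at most $2D$. So at most $p4^D$ cells can be written in this step.

For each such cell, list the branches on which some processor writes to it, in order of priority. Follow them with the branches of the cell's old tree. The first satisfied conjunction determines the new content. For each processor, similarly list the branches of its own tree. In total we have at most $2p4^D$ lists, whose conjunctions have at most $2D$ literals.

For every index in $[N]$, toss a fresh coin that shows heads with probability $\rho$. Reveal each live bit whose coin shows tails. Next, for each list whose canonical tree under this restriction has height greater than $D$, reveal the bits on the branch that $y$ follows. We call these *extra* bits. Both properties now hold again. By Proposition 2.4, the expected number of extra bits in this step is at most
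$$2p4^D\sum_{j>D}j\,16^{-j}\le2p\,2^{-D}.$$

Call $b$ *heavy* if flipping $y_b$ affects more than $F$ processors. At the end, each processor is affected by at most $D$ of the live bits. Hence at most $pD/F$ live bits are heavy.

The event that all $T$ coins of $b$ show heads has probability $\rho^T$ and is independent of $y$. On this event, $b$ is either live at the end or extra. Summing over $b$ gives
$$\rho^TN\cdot\Pr_{y,b}[b\text{ is heavy}]\le2Tp\,2^{-D}+pD/F.$$
Take $F=400mD\rho^{-T}$. The probability is then at most $4Tm2^{-D}\rho^{-T}+1/200$, which is at most $0.01$ for large $m$. ∎

### 4.3 Simulating the Affected Processors

Fix a deterministic PRAM and one of its executions, the *baseline*. The *real* execution is obtained by replacing the contents of $2m$ specified input cells by $z$, shifted by a fixed offset. We track only the differences between the two executions.

**Lemma 4.4.** *Suppose the PRAM runs for $T\ge1$ steps. Suppose also that, when it is correct, $2m$ specified cells end up holding the ranks within $z$, shifted by a fixed offset. For every $F\ge m$ there is a randomized $(9T,O(TF),2^{T+1})$-equality tree with the following property. On every $z$ for which the PRAM is correct and at most $F$ processors are affected, the tree is correct with probability at least $0.99$.*

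*Proof.* The baseline is built into the tree. After $t$ steps, the tree holds two lists of *records*:

- the state of every affected processor;
- at most $2m+2tF$ pairs (address, content), with distinct addresses, which include every cell that differs from the baseline.

The tree does not know the values of the records. It knows each one as a term with support of size at most $2^t$. Initially the only records are the $2m$ input cells. If more than $F$ processors turn out to be affected, the tree gives up.

*Reading: two rounds.* In the first round, we compare the read addresses of the affected processors with the addresses of the recorded cells. If there is a match, the processor's new state is a function of two records. Otherwise it reads a baseline value, and its new state is a function of its old record.

In the same round, for each recorded cell, we name a term that is $0$ if the content agrees with the baseline. If the content differs, the term is the number of processors that read this cell in this step of the baseline. Each of these readers is already affected or becomes affected now. Distinct cells have disjoint sets of baseline readers, so these numbers sum to at most $F$. We learn them by naming the constants $0,\dots,F$.

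In the second round, we compare the names of these readers with the names of the recorded processors. This is possible because the name of the $j$th baseline reader of a cell is a function of the cell's record. Each reader that is not yet recorded gets a record, again a function of the cell's record. No other processor becomes affected. All supports now have size at most $2^{t+1}$.

*Finding the possible winners: two rounds.* Call a cell *touched* if an affected processor tries to write to it in this step of either execution. Both write addresses of a processor are functions of its record. In one round we compare these addresses with one another and with the recorded addresses. This identifies the at most $2F$ touched cells. Here and below, a special constant stands for "none."

An untouched cell receives the same writes in both executions. If it has a record, we update that record from the baseline without enlarging its support.

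Consider a touched cell, and let $w$ be the number of its baseline writers that are affected. Its best unaffected writer, if there is one, is among its first $w+1$ baseline writers. One round of comparing these names with the recorded names identifies that writer, using $O(F)$ terms over all cells. Its name and the value that it writes are then functions of the cell's address. The *contenders* for the cell are this writer and the affected processors that write there in the real execution.

*Resolving priorities: three rounds.* The comparison of two contenders' names is a Boolean term with support of size at most $2^{t+2}\le2^{T+1}$. We find the best of $r$ contenders by sampling, as in [Rei85]:

1. Draw $\lceil\sqrt r\rceil$ contenders independently, and compare all pairs of them.
2. Compare the best sample with every contender.
3. Compare all pairs among the $X$ contenders that beat it.

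Since $\Pr[X\ge j]\le e^{-j/\sqrt r}$, we have $\mathbb E X^2=O(r)$. There are at most $3F$ contenders in total, so this uses $O(F)$ terms in expectation.

The winner supplies the cell's new record. A touched cell with no contender keeps its old content, which we obtain from its old record or from the baseline. This restores the invariant.

Two final rounds locate the output cells among the records and compare their contents with the $2m$ possible ranks. The total is $7T+2\le9T$ rounds. The priority comparisons use $O(TF)$ terms in expectation over the whole simulation, and every other round uses $O(TF)$ terms. We give up if a round needs more than $cTF$ terms. For a large constant $c$, Markov's inequality bounds the probability of this by $0.01$. ∎

### 4.4 Extending the Lower Bound to Small Universes

*Proof of Theorem 2, part 2 (assuming Lemma 4.2).* Suppose a randomized PRAM merges in $T$ steps. By adding idle steps, we may assume that $T$ exceeds a large constant. Set
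$$m=2^{2^{10T}},\qquad R=9T,\qquad k=2^{T+1}.$$
Take $F$ from Lemma 4.3 and $P=\Theta(TF)$ from Lemma 4.4. Then $\log Q=O(T^2)$, so $Q^{2^R}\le m$. Lemma 4.2 gives $\mu$ and $M$ with $\log^*M=O(4^T)$.

It suffices to show that $m>n$ or $M>s/n$, since these inequalities give $T=\Omega(\log\log n)$ and $T=\Omega(\log\log^*(s/n))$, respectively. Suppose that neither holds.

Divide the input into $N=\lfloor n/m\rfloor$ blocks, each with $m$ entries from each array. Block $b$ uses keys in $(b-1)M+[M]$. The leftover entries get fixed, distinct, increasing keys in $NM+[M]$. All these keys are less than $s$.

For each block $b$, draw $x_b^0$ and $x_b^1$ independently from $\mu$. Draw the coins of the PRAM, a uniform $y\in\{0,1\}^N$ and a uniform $b\in[N]$. The real input has $x_i^{y_i}$ in each block $i$. The baseline is obtained by flipping $y_b$.

Apply Lemma 4.3 with the coins and all the $x_i^0,x_i^1$ fixed, noting that $n\le2mN$. With probability at least $2/3-0.01$, the real output is correct and at most $F$ processors are affected.

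The content $z=x_b^{y_b}$ has distribution $\mu$. It is independent of the triple consisting of $b$, the coins and the baseline input. We can therefore fix that triple without lowering the probability. Lemma 4.4 now gives an $(R,P,k)$-equality tree that is correct under $\mu$ with probability at least $2/3-0.02>0.61$. This contradicts Lemma 4.2. ∎

## 5 The Lower Bound for Equality Trees

In this section we prove Lemma 4.2.

### 5.1 A High-Level Overview of the Proof

Fix a randomized tree. We will construct $2m$ distributions on $[M]$, called *slots*, whose supports are in increasing order. To realize an interleaving, we draw its $u$th smallest key from the $u$th slot. We want the probability of a transcript to depend only on the order within each support that it uses. The tree is then no better than a comparison algorithm.

Transcript probabilities are sums of averages of products of $k$-ary functions. Moving one key to a nearby slot changes only the factors that contain that key. To bound the change, we square it. This gives a similar expression with two copies of the key. We regard these copies as *pinned*, so that every factor has at most $k-1$ unpinned arguments.

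After $k$ such steps only pinned arguments matter, and there are at most $2k$ of them. We apply Ramsey's theorem only to pinned arguments, once per step. This accounts for the tower height $O(k^2)$.

Section 5.2 constructs the slots. Section 5.3 chooses a random interleaving, and Section 5.4 shows that the tree often gets it wrong.

### 5.2 A Ramsey Theorem for Product Functionals

A **product functional** on a finite set $V$ of positions is a function
$$\Phi(z)=\mathbb E_\omega\prod_i g_i(\omega,z_{S_i}),\qquad z\in[M]^V.$$
Here the product is finite, each $g_i$ takes values in $[-1,1]$, and the supports $S_i\subseteq V$ do not depend on $\omega$. Some positions may be designated as *pinned*. The functional has *arity* at most $k$ if every support contains at most $k$ unpinned positions.

A *sequence of slots* is a sequence $\nu_1,\nu_2,\dots$ of distributions on $[M]$ in which every possible value of $\nu_u$ is less than every possible value of $\nu_{u+1}$. A *placement* is an injection $\varphi$ from $V$ to the slots. We write $\Phi(\varphi)$ for the mean of $\Phi(z)$ when the $z_j\sim\nu_{\varphi(j)}$ are independent. The functional is **$\gamma$-invariant** on the slots if $|\Phi(\varphi)-\Phi(\varphi')|\le\gamma$ whenever $\varphi$ and $\varphi'$ induce the same order on $V$.

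For an unpinned position $j$, let $F_j(\omega,z_j,z_{-j})$ be the product of the factors whose support contains $j$. Replace $j$ by two new pinned positions $j',j''$, and define
$$\Phi^{(j)}=\mathbb E_\omega\big[F_j(\omega,z_{j'},z_{-j})\,F_j(\omega,z_{j''},z_{-j})\big].$$
If $\Phi$ has arity at most $k$, where $k\ge1$, then $\Phi^{(j)}$ is a product functional of arity at most $k-1$.

For a slot $u$, write $F_j^u$ for the average of $F_j$ over $z_j\sim\nu_u$. To *merge* slots in groups of $G$ is to replace each group of $G$ consecutive slots by their uniform mixture.

**Claim 5.1.** *Suppose $\Phi^{(j)}$ is $(1/G)$-invariant, and merge the slots in groups of $G$. Place $V\setminus\{j\}$ in the merged slots. If $u,u'$ are unoccupied merged slots with no occupied slot between them, then*
$$\mathbb E_{\omega,z_{-j}}\big|F_j^u-F_j^{u'}\big|\le\sqrt{8/G}.$$

*Proof.* We may assume $u\ne u'$. Condition on the original slot from which each position other than $j$ is drawn. Give the $G$ original slots in $u$ the sign $\sigma_t=1$, and those in $u'$ the sign $\sigma_t=-1$. Then
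$$\mathbb E\big(F_j^u-F_j^{u'}\big)^2=\frac1{G^2}\sum_{t,t'}\sigma_t\sigma_{t'}\,\mathbb E\big[F_j^tF_j^{t'}\big].$$
For $t<t'$, the expectation on the right is the value of $\Phi^{(j)}$ at a placement, and all these placements induce the same order. By symmetry in $t,t'$, all the off-diagonal expectations are therefore within $1/G$ of one number $c\in[-1,1]$.

Since $\sum_t\sigma_t=0$, we may subtract $c$ from every expectation. The off-diagonal terms then contribute at most $4/G$, and so do the $2G$ diagonal terms. Remove the conditioning and apply Cauchy–Schwarz. ∎

**Lemma 5.2.** *For $r,k\ge0$ and $W\ge2$ there is an $M_0=M_0(r,k,W)$ with*
$$\log^*M_0\le\log^*W+O\big((k+1)(r+k+1)\big)$$
*such that the following holds for $M\ge M_0$. Take at most $W$ product functionals, each with at most $W$ positions, exactly $r$ pinned positions and arity at most $k$. Then there is a sequence of $W$ slots on which all of them are $(1/W)$-invariant.*

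*Proof.* Let $N$ be the number given by Proposition 2.3 for $r$-subsets, target size $W$ and $(4W+1)^{W\cdot W!}$ colors. We use induction on $k$. We first construct $N$ slots with the following property.

> (∗) For each $\Phi$ in the family, two placements that induce the same order and agree on the pinned positions have values within $1/(4W)$ of each other.

If $k=0$, the functionals depend only on pinned positions. Any $N$ point masses will do, and we set $M_0=N$.

If $k\ge1$, let $G=128W^4$ and $W'=GN$. There are at most $W^2$ functionals $\Phi^{(j)}$. Each has at most $W+1$ positions, exactly $r+2$ pinned positions and arity at most $k-1$. Set $M_0(r,k,W)=M_0(r+2,k-1,W')$. By induction there are $GN$ slots on which all the $\Phi^{(j)}$ are $(1/G)$-invariant. Merge them in groups of $G$.

The factors outside $F_j$ do not depend on $z_j$ and are bounded by $1$ in absolute value. By Claim 5.1, moving one unpinned position without changing the order thus changes $\Phi$ by at most $\sqrt{8/G}=1/(4W^2)$.

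Two placements as in (∗) are connected by at most $W$ such moves. First make the required leftward moves, from left to right. Then make the rightward moves, from right to left. This proves (∗).

Now divide $[-1,1]$ into $4W$ equal intervals, and color each $r$-set $U$ of slots as follows. For every $\Phi$ and every order of its positions, choose a placement with that order that maps the pinned positions onto $U$. Record the interval containing its value, or a blank if there is no such placement. By the choice of $N$, there are $W$ slots whose $r$-subsets all have the same color.

Consider two placements in these slots with the same order. By (∗), each has value within $1/(4W)$ of the chosen placement for its set of pinned slots. The values of the two chosen placements lie in one interval of length $1/(2W)$. Hence the functional is $(1/W)$-invariant.

Finally, $\log^*N$ and $\log^*W'$ are both at most $\log^*W+O(r+1)$. Summing over the $k+1$ levels gives the bound on $M_0$. ∎

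We next remove the dependence on the order of positions that share no support.

**Lemma 5.3.** *For $k\ge1$ and $W\ge2$ there is an $M\ge W$ with $\log^*M\le\log^*W+O(k^2)$ such that the following holds. Take at most $W$ product functionals on a set $V$, where $|V|\le W$ and all supports have size at most $k$. Then there is a sequence of $|V|$ slots such that, for each of these functionals,*
$$|\Phi(\pi)-\Phi(\pi')|\le1/W$$
*whenever the placements $\pi,\pi'$ induce the same order on each support of $\Phi$.*

*Proof.* Regard all positions as unpinned, and let $G=32W^6$. Apply Lemma 5.2 to all the $\Phi^{(j)}$ with parameters $(2,k-1,G(W+1))$. Merge the slots in groups of $G$. We use the first $|V|$ merged slots and keep the next one as a spare.

Suppose positions $a,b$ share no support of $\Phi$ and occupy adjacent slots $u,u+1$. Before and after they are swapped, the values of $\Phi$ are
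$$\mathbb E\big[F_a^uF_b^{u+1}H\big]\qquad\text{and}\qquad\mathbb E\big[F_a^{u+1}F_b^uH\big],$$
where $H$ is the product of the remaining factors.

Since $F_a$ does not depend on $z_b$, we may apply Claim 5.1 to $a$ with $b$ moved to the spare slot. This gives $\mathbb E|F_a^u-F_a^{u+1}|\le1/(2W^3)$. The same bound holds for $b$. So the swap changes $\Phi$ by at most $1/W^3$.

We can turn $\pi$ into $\pi'$ by at most $W^2$ adjacent swaps, each of a pair that $\pi$ and $\pi'$ order differently. No such pair shares a support. ∎

### 5.3 The Hard Interleavings

We use a random version of the recursive diagonal construction of [BH85]; see also [GK92]. Let
$$r_\ell=Q^{2^{\ell-1}},\qquad m_0=1,\qquad m_\ell=2r_\ell m_{\ell-1}.$$
A *gadget of level $\ell$* is a random interleaving of $m_\ell$ consecutive $A$-positions with $m_\ell$ consecutive $B$-positions.

> **The distribution of a gadget.**
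>
> At level $0$, order the two positions by a fair coin. At level $\ell\ge1$:
>
> 1. Divide each side into $2r_\ell$ chunks of length $m_{\ell-1}$, and draw $\sigma$ uniformly from $\{0,\dots,r_\ell-1\}$.
> 2. Begin with the first $\sigma$ chunks of $B$.
> 3. For $i=1,\dots,r_\ell$, append an independent gadget of level $\ell-1$ on chunk $i$ of $A$ and chunk $i+\sigma$ of $B$.
> 4. Append the remaining chunks of $B$, and then those of $A$.

We have $m_R=2^RQ^{2^R-1}\le Q^{2^R}\le m$. The random interleaving $\pi$ consists of $\lfloor m/m_R\rfloor$ independent gadgets of level $R$, followed by the leftover positions in a fixed valid order.

Let $N_\ell$ be the number of gadgets of level $\ell$ in $\pi$. Since $r_1\cdots r_\ell=r_\ell^2/Q$, we have
$$N_\ell\,r_\ell^2=N_0Q\ge\frac{mQ}{2^{R+1}}\ge10RPk^2\qquad(1\le\ell\le R).\tag{2}$$

For the analysis, choose a uniformly random gadget $\Gamma_0$ of level $0$. Let $\Gamma_\ell$ be the gadget of level $\ell$ that contains it, viewed as a set of positions.

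### 5.4 Analysis of the Hard Distribution – Proof of Lemma 4.2

For a given $M$, there are finitely many inputs, and trees compute finitely many functions. By the minimax theorem, it suffices to show that every randomized tree has a valid input on which it is correct with probability at most $0.61$. Our choice of $M$ will not depend on the tree.

**Choosing the slots.** A *transcript of length $j$* lists the supports and the answers of the first $j$ rounds, which we call its *completed* rounds. It also lists the supports of round $j+1$ if $j<R$, and the output if $j=R$. It does not list the functions in the terms. The hypothesis gives $P\le m^2$ and $R\le m$, so the number $J$ of possible transcripts is at most $2^{\mathrm{poly}(m)}$.

Fix a transcript $\tau$ and the coins $\omega$ of the tree. Feeding the answers of $\tau$ to the tree determines the terms that it names. The indicator that $\tau$ occurs on $z$ is then a product of two kinds of factors:

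- one factor, depending only on $\omega$, which checks the listed supports and output;
- at most $RP^2$ indicators of equality or inequality between terms of completed rounds.

Write each inequality indicator as one minus an equality indicator, and expand. Then use
$$\mathbf 1[x=y]=\mathbb E_\chi[\chi(x)\chi(y)],$$
with an independent uniformly random $\pm1$-valued function $\chi$ for each equality. This expresses $\Pr[\tau\mid z]$ as a signed sum of at most $2^{RP^2}$ product functionals. Their nonempty supports all come from completed rounds of $\tau$.

Apply Lemma 5.3 to all these functionals, with $W=100(R+1)J2^{RP^2}+2m$. Then $M\ge2m$ and $\log^*M\le\log^*m+O(k^2)$.

An interleaving $\pi$ is a placement in the resulting $2m$ slots, and the input drawn from it is valid. Let $p_\pi(\tau)$ be the probability of $\tau$ on this input. If $\pi$ and $\pi'$ induce the same order on every support in the completed rounds of $\tau$, then
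$$|p_\pi(\tau)-p_{\pi'}(\tau)|\le\frac1{100(R+1)J}.\tag{3}$$

**Redrawing a gadget.** Draw $\pi$ and $\Gamma_0,\dots,\Gamma_R$ as in Section 5.3, draw the input from the slots, and run the tree. Say that a round *hits* $\Gamma_\ell$ if one of its supports contains both an $A$-position and a $B$-position of $\Gamma_\ell$.

Let $\pi'$ be obtained from $\pi$ by redrawing all random choices inside $\Gamma_\ell$. Write $\Pr_\ell$ for the experiment in which the tree is run on $\pi'$, while $\Gamma_0,\dots,\Gamma_R$ still refer to $\pi$.

The orders $\pi$ and $\pi'$ can differ only on pairs consisting of an $A$-position and a $B$-position of $\Gamma_\ell$. Let $\mathcal E$ be an event determined by $\pi$, the chosen gadgets and the transcript of some fixed length. If $\mathcal E$ implies that no completed round hits $\Gamma_\ell$, then summing (3) over transcripts gives
$$\Pr[\mathcal E]\le\Pr\nolimits_\ell[\mathcal E]+\frac1{100(R+1)}.\tag{4}$$

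**The tree rarely hits the next gadget.** For $j\in[R]$, let $\mathcal E_j$ be the event that round $j$ hits $\Gamma_{R-j}$ and that no round $i<j$ hits $\Gamma_{R-i}$. Put $\ell=R-j+1$. On $\mathcal E_j$, none of the first $j-1$ rounds hits $\Gamma_\ell$. So (4) applies to the transcript of length $j-1$.

Under $\Pr_\ell$, given $\pi'$ and the transcript, $\Gamma_\ell$ is uniform among the $N_\ell$ disjoint gadgets of level $\ell$ in $\pi'$. At most $Pk^2$ pairs of an $A$-position and a $B$-position share a support in round $j$. The expected number of these pairs inside $\Gamma_\ell$ is therefore at most $Pk^2/N_\ell$.

Now condition on $\Gamma_\ell$ as well. The gadget $\Gamma_{\ell-1}$ consists of chunks $i$ and $i+\sigma$, where $(i,\sigma)$ is uniform over $r_\ell^2$ choices. It contains any fixed pair with probability at most $1/r_\ell^2$. By (2) and (4),
$$\Pr[\mathcal E_j]\le\frac{Pk^2}{N_\ell r_\ell^2}+\frac1{100(R+1)}\le\frac1{10R}+\frac1{100(R+1)}.$$

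**Concluding the proof.** If no $\mathcal E_j$ occurs, then no round hits $\Gamma_0$. Let $\mathcal E$ be the event that no round hits $\Gamma_0$ and the output equals $\pi$. Under $\Pr_0$, the order that $\pi$ gives to the two positions of $\Gamma_0$ is a fair coin, even given $\Gamma_0$ and the transcript. So $\Pr_0[\mathcal E]\le1/2$. Applying (4) once more,
$$\Pr[\text{the tree is correct}]\le\Pr[\mathcal E]+\sum_{j=1}^R\Pr[\mathcal E_j]\le\frac12+\frac1{10}+\frac1{100}=0.61.$$
Some valid input therefore has success probability at most $0.61$. This proves Lemma 4.2, and with it Theorem 2. ∎

# Appendix

## A Computing Anchors

With one processor per key, one level of Definition 3.1 takes $O(1)$ time. The processors compute the $\delta$-values, check monotonicity, and reverse the list if necessary.

After two levels, at most $h$ numbers remain, each with $O(\log\log\log s)$ bits. We pack them into one word along a binary tree in $O(\log h)$ time and look up their anchor in a table. We then return through the two levels in $O(1)$ time. The table has $2^{O(h\log\log\log s)}=(\log s)^{o(1)}$ entries.

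To build the table, note that a full trace of the remaining recursion, with the list and the anchor at every level, has $O(h^2\log\log\log s)=o(\log\log s)$ bits. Assign $\mathrm{poly}(h)$ processors to every possible trace. They check all levels in parallel in $O(\log h)$ time, and each valid trace writes its table entry. The number $h$ is found in the same way, by checking all possible sequences of iterated logarithms.

This uses $(\log s)^{o(1)}$ processors, which is $n^{o(1)}$ when $s\le2^{O(n)}$. For larger $s$, the table and $h$ together fit in the precomputed word of Section 2.1.

## B Reducing the Memory

Assume $\varepsilon\le1$, and split the keys into $\lceil1/\varepsilon\rceil$ digits in a base $\beta=O(s^\varepsilon)$ that is a power of two. We process the digits starting from the most significant one.

After $j$ digits, the *name* of an entry is the number of entries in both arrays whose first $j$ digits form a smaller number. Initially all names are zero. Names are less than $2n$, and they preserve the order and equality of the prefixes.

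To process the next digit, give each entry the temporary key $\beta\cdot\text{name}+\text{digit}$. Both arrays are sorted by these keys, which are less than $2n\beta$.

In a merge, the rank of an entry of the first array, minus its index, is the number of strictly smaller entries in the second array. Hence the four merges $(A,A)$, $(A,B)$, $(B,A)$ and $(B,B)$ on the temporary keys give the new names. For the last digit, the merge $(A,B)$ gives the answer.

We have performed $O(1/\varepsilon)$ merges on a range of size $2n\beta$, and $\log^*(2n\beta)\le\log^*s+O(1)$. Each takes $O(n)$ work and $O(ns^\varepsilon)$ memory, within the time bound of Theorem 2.
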